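\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}^{2}_{\mathbb{C}}}
\newcommand{\pd}{\check{\mathbb{P}}^{2}_{\mathbb{C}}}
\newcommand{\Leg}{\mathrm{Leg}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\pref}{\mathscr{F}}
\newcommand{\IF}{\mathrm{I}_{\mathcal{F}}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Curvature of singular planar webs and convex pre-foliations]{A criterion for the holomorphy of the curvature of arbitrary planar webs and the flatness of dual webs of convex pre-foliations on $\pp$}
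\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\W$ be a holomorphic $d$-web on a complex surface, $d\geq3$, and let $D$ be an irreducible component of its discriminant. With no assumption on $\W$ or $D$, we compute the polar part of the fundamental form of $\W$ along $D$ and obtain an effective necessary and sufficient condition for the curvature to be holomorphic along $D$. The pole has order at most $\lceil(\mu+2)/6\rceil$, where $\mu$ is the largest transversal \textsc{Milnor} number of the characteristic surface over $D$, and this bound is attained for every $\mu$. The case $\mu=0$ is the criterion of \textsc{Bedrouni} and \textsc{Mar\'{\i}n} for smooth webs. As an application of the formula behind the criterion, we prove that the \textsc{Legendre} transform of every convex foliation on $\pp$, and more generally of every convex pre-foliation, is flat.
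\end{abstract}

\maketitle

\section*{Introduction}

\noindent A $d$-web $\W$ on a complex surface is described locally by a differential equation $F(x,y,y')=0$ which is polynomial of degree $d$ in $y'$. Outside a curve $\Delta(\W)$, the discriminant, its solutions form $d$ pairwise transverse local foliations. For $d\geq3$, the sum of the \textsc{Blaschke} curvatures of the $3$-subwebs is a meromorphic $2$-form $K(\W)=\dd\eta(\W)$, \emph{see} \S\ref{subsec:curv}, and $\W$ is flat if this form is zero. Since $\pp$ carries no nonzero holomorphic $2$-form, deciding whether a web on $\pp$ is flat amounts to deciding, for each irreducible component $D$ of $\Delta(\W)$, whether $K(\W)$ has a pole along $D$.
\smallskip

\noindent This local question has been answered under various hypotheses. \textsc{Pereira} and \textsc{Pirio} \cite{PP10}, and then \textsc{Mar\'{\i}n} and \textsc{Pereira} \cite[Theorem~1]{MP13}, treated the case where only two directions of $\W$ merge along $D$. In $2022$ \textsc{Bedrouni} and \textsc{Mar\'{\i}n} \cite[Theorem~2.1]{BM24} allowed any number of directions to merge, provided that the characteristic surface of $\W$ is smooth over $D$. They proved that $\eta(\W)$ then has a simple pole, which they computed, and they showed by an example that this fails without smoothness. In $2026$ \textsc{Bedrouni} \cite{Bed26} studied non-smooth webs whose merging directions are all tangent to $D$, and obtained reduction theorems and a sufficient condition for holomorphy.
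\smallskip

\noindent In this paper we give a criterion valid for all webs and all components of the discriminant (Theorem~\ref{thm:main}). The polar part of $\eta(\W)$ is given by explicit local residues built from $F$. Its order is at most $\lceil(\mu+2)/6\rceil$, where $\mu$ is the largest transversal \textsc{Milnor} number of the characteristic surface over $D$, and this is optimal for each $\mu$ (Example~\ref{eg:sharp}). The theorem of \textsc{Bedrouni} and \textsc{Mar\'{\i}n} is the case $\mu=0$ (Remark~\ref{rem:smooth}). We then compute in closed form how the groups of merging directions interact (Theorems~\ref{thm:split} and~\ref{thm:inv}). These formulas contain the local theorems of \cite{Bed26} and extend its sufficient condition to a necessary and sufficient one for a larger class of webs.
\smallskip

\noindent We finally turn to the \textsc{Legendre} transform, or dual web, of a foliation on $\pp$ which is {\sl convex}, {\it i.e.} whose leaves are lines or have no inflection point. This web is known to be flat when the foliation is reduced convex \cite[Theorem~4.2]{MP13}, of degree three \cite{BFM14}, or homogeneous \cite{BM18}. \textsc{Bedrouni} added an invariant curve to the foliation, and proved flatness for the resulting convex pre-foliations in the reduced case \cite{Bed24b} and, for a curve made of lines, in the homogeneous case \cite{Bed24a}. We show that convexity alone suffices: {\sl the dual web of every convex pre-foliation on $\pp$ is flat}, \emph{see} Theorem~\ref{thm:convex}.

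\section{Preliminaries}

\subsection{Slopes of a web along its discriminant}\label{subsec:slopes}

We refer to \cite{PP15} for generalities on webs. Let $\W$ be a holomorphic $d$-web on a complex surface and let $D$ be an irreducible component of $\Delta(\W)$, of multiplicity $\delta$. At a generic point of $D$ we choose coordinates $(x,y)$ such that $D=\{y=0\}$ and $\partial_y$ is not a direction of $\W$ at the origin. We call them {\sl adapted}. Then $\W$ is given by
\[
F(x,y,p)=a_0(x,y)\prod_{i=1}^{d}\big(p-\lambda_i(x,y)\big)=0,\qquad p=\frac{\dd y}{\dd x},\qquad a_0(0,0)\neq0,
\]
with $F\in\C\{x,y\}[p]$. The slopes $\lambda_i$ are bounded and have finite monodromy around $D$, so they lie in $R=\C\{x,y^{1/e}\}$ for some $e\geq1$. As $\prod_{i\neq j}(\lambda_i-\lambda_j)$ is the product of $y^\delta$ and a unit, there are rational numbers $m_{ij}\geq0$ such that
\[
\lambda_i-\lambda_j=y^{m_{ij}}\cdot(\text{unit of }R)\qquad(i\neq j).
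\]
Among $m_{ij},m_{jk},m_{ik}$ the two smallest are equal.

For $g\in R[1/y]$ we write $g=O(y^s)$, resp. $g=o(y^s)$, if the order of $g$ in $y$ is $\geq s$, resp. $>s$. For a $1$-form this notation refers to the coefficients of $\dd x$ and $\dd y$. Note that $\partial_yg=o(1/y)$ for all $g\in R$, and that a single-valued form which is $o(1/y)$ is holomorphic.

Write $F(x,0,p)=a_0(x,0)\prod_{\alpha=1}^{n}(p-\varphi_\alpha(x))^{\nu_\alpha}$ with distinct $\varphi_\alpha$, and let $I_\alpha=\{i\mid\lambda_i(x,0)=\varphi_\alpha(x)\}$. The slopes indexed by $I_\alpha$ define a $\nu_\alpha$-web $\W_\alpha$, and locally $\W=\W_1\boxtimes\cdots\boxtimes\W_n$. The multiplicity of $D$ in $\Delta(\W_\alpha)$ is
\[
\delta_\alpha=\sum_{i,j\in I_\alpha,\ i\neq j}m_{ij},\qquad\text{and}\qquad\delta=\delta_1+\cdots+\delta_n.
\]

\subsection{Transversal \textsc{Milnor} numbers and local residues}

The characteristic surface of $\W$ is $S_\W=\{F=0\}$. Fixing $x$, we obtain a reduced curve $S_x$ in the $(y,p)$-plane. We denote partial derivatives of $F$ by subscripts.

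\begin{defin}
The {\sl transversal \textsc{Milnor} number} $\mu_\alpha$ is the \textsc{Milnor} number of $S_x$ at $(0,\varphi_\alpha(x))$. We set $\mu(\W,D)=\max_\alpha\mu_\alpha$.
\end{defin}

\noindent At this point $S_x$ meets $\{F_p=0\}$ with multiplicity $\delta_\alpha$ and $\{y=0\}$ with multiplicity $\nu_\alpha$. \textsc{Teissier}'s formula $(F\cdot F_p)=\mu+(F\cdot y)-1$ \cite[Chapter~II]{Tei73} therefore reads
\begin{equation}\label{eq:milnor}
\mu_\alpha=\delta_\alpha-\nu_\alpha+1.
\end{equation}
In particular $\mu_\alpha$ is independent of the coordinates. If $\nu_\alpha\geq2$, then $F_x$ and $F_p$ vanish at $(x,0,\varphi_\alpha(x))$, so $S_\W$ is smooth there if and only if $S_x$ is. Thus $\W$ is {\sl smooth along $D$} in the sense of \cite{BM24} exactly when $\mu(\W,D)=0$.

For $G\in\C\{x,y\}[p]$, let $\langle G\rangle_\alpha(x)$ be the sum of the residues of the $1$-form $G\,\dd y/F_p^2$ on the branches of $S_x$ at $(0,\varphi_\alpha(x))$. Equivalently,
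\begin{equation}\label{eq:res}
\langle G\rangle_\alpha=\text{coefficient of }\frac1y\text{ in }\sum_{i\in I_\alpha}\frac{G}{F_p^2}(x,y,\lambda_i).
\end{equation}

\subsection{Fundamental form and curvature}\label{subsec:curv}

Put $\omega_i=\dd y-\lambda_i\dd x$. For three distinct indices, $\eta_{ijk}$ is the unique $1$-form satisfying
\begin{equation}\label{eq:def}
\dd\big((\lambda_i-\lambda_j)\omega_k\big)=\eta_{ijk}\wedge(\lambda_i-\lambda_j)\omega_k
\end{equation}
and the two relations obtained by permuting $i,j,k$ cyclically. The {\sl fundamental form} and the {\sl curvature} of $\W$ are
\[
\eta(\W)=\sum_{i<j<k}\eta_{ijk},\qquad K(\W)=\dd\eta(\W);
\]
both are zero if $d\leq2$. Being symmetric in the slopes, $\eta(\W)$ is single-valued and meromorphic. A change of coordinates multiplies the three forms $(\lambda_i-\lambda_j)\omega_k$ by a common factor. It therefore adds to $\eta(\W)$ a form $\dd g/g$, and leaves $K(\W)$ unchanged. For a web on a projective plane, each affine chart gives a rational form $\eta(\W)$, and two such forms differ by $\dd g/g$ with $g$ rational.

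\section{Criterion for the holomorphy of the curvature of arbitrary webs}

\noindent The main result of the paper is the following.

\begin{thm}\label{thm:main}
Let $\W$ be a holomorphic $d$-web on a complex surface, $d\geq3$, and let $D$ be any irreducible component of $\Delta(\W)$, of multiplicity $\delta$. Let $F(x,y,p)=0$ define $\W$ in adapted coordinates. Set
\[
N=\left\lceil\frac{\mu(\W,D)+2}{6}\right\rceil
\]
and, for $j\geq1$,
\begin{align*}
A_j(x)&=\frac16\sum_{\alpha=1}^{n}\Big\langle y^{j-1}(F_x+pF_y)\big(3(d-2)F_{pp}-pF_{ppp}\big)\Big\rangle_\alpha,\\
B_j(x)&=\frac16\sum_{\alpha=1}^{n}\Big\langle y^{j-1}(F_x+pF_y)F_{ppp}\Big\rangle_\alpha.
\end{align*}
Then $\eta(\W)$ has a pole of order at most $N$ along $D$. More precisely, $A_j\equiv B_j\equiv0$ for $j>N$, and the $1$-form
\[
\eta(\W)-\frac{(d-2)\delta}{2}\,\frac{\dd y}{y}-\sum_{j=1}^{N}\frac{A_j(x)\dd x+B_j(x)\dd y}{y^j}
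\]
is holomorphic along $D$. The curvature $K(\W)$ is holomorphic along $D$ if and only if
\[
B_1'\equiv0\qquad\text{and}\qquad jA_j+B_{j+1}'\equiv0\quad\text{for }j=1,\ldots,N.
\]
\end{thm}

\begin{rem}
No \textsc{Puiseux} expansion is needed to apply the criterion. By (\ref{eq:res}), $A_j$ and $B_j$ are \textsc{Laurent} coefficients of symmetric functions of the roots of $F$, hence of rational expressions in the coefficients of $F$ and their first derivatives.

If $\mu(\W,D)\leq4$, that is, if the transversal singularities are of types $\mathrm{A}_1,\ldots,\mathrm{A}_4$ or $\mathrm{D}_4$, the pole is simple and the criterion is $A_1\equiv B_1'\equiv0$. For $d=3$, (\ref{eq:milnor}) and Theorem~\ref{thm:split} below show that the order of the pole is at most $\lceil\delta/6\rceil$. This can replace the expectation of simple poles in \cite{Hen06}, which was disproved in \cite[Example~2.4]{BM24} by a web with $\delta=6\kappa$ and a pole of order $\kappa$.
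\end{rem}

\begin{rem}\label{rem:smooth}
Let us recover \cite[Theorem~2.1]{BM24}. Assume $\mu(\W,D)=0$, so that $N=1$ and $\delta_\alpha=\nu_\alpha-1$. The indices with $\nu_\alpha=1$ contribute nothing. Fix $\alpha$ with $\nu=\nu_\alpha\geq2$. Then $z=p-\varphi_\alpha$ is a local coordinate on $S_x$, the function $F_x/F_p$ is holomorphic on $S_x$, and $\dd y/F_p=-\dd z/F_y$. Hence
\[
\big\langle(F_x+pF_y)G\big\rangle_\alpha=-\operatorname{Res}_{z=0}\,(\varphi_\alpha+z)\frac{G}{F_p}\,\dd z.
\]
Put $u=\sum_{\beta\neq\alpha}\nu_\beta/(\varphi_\alpha-\varphi_\beta)$ and $g=(F_{py}/F_y)(x,0,\varphi_\alpha)$. We have $F(x,0,p)=c(x)z^\nu(1+uz+\cdots)$, so on $S_x$ we get $F_p=c(x)z^{\nu-1}\big(\nu+((\nu+1)u-g)z+\cdots\big)$ and
\[
\frac{F_{pp}}{F_p}=\frac{\nu-1}{z}+\cdots,\qquad
\frac{F_{ppp}}{F_p}=(\nu-1)\Big(\frac{\nu-2}{z^2}+\frac{w}{z}\Big)+\cdots,\qquad w=\frac{2(\nu+1)u+(\nu-2)g}{\nu}.
\]
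With $\psi_\alpha=3d-2\nu-2-\varphi_\alpha w$, the polar part of $\eta(\W)$ is therefore
\[
\frac{1}{6y}\sum_{\alpha}(\nu_\alpha-1)\Big(\psi_\alpha(\dd y-\varphi_\alpha\dd x)+(\nu_\alpha-2)\dd y\Big).
\]
Since $\varphi_\alpha u=d-\nu+\sum_{\beta\neq\alpha}\nu_\beta\varphi_\beta/(\varphi_\alpha-\varphi_\beta)$, this $\psi_\alpha$ is the function so denoted in \cite{BM24}.
\end{rem}

\begin{eg}\label{eg:sharp}
For every $\mu\geq0$ there is a $3$-web with $\mu(\W,D)=\mu$ for which $\eta(\W)$ has a pole of order exactly $N$ and $K(\W)$ has a pole of order exactly $N+1$. If $\mu\leq4$, take $F=((p-1)^2-y^{\mu+1})(p+1)$. If $\mu\geq5$, write $\mu+2=6m+k$ with $m\geq1$ and $1\leq k\leq6$, so that $N=m+1$, and take
\[
F=\big((p-1)^2-y^{2m+k}\big)(p-1-y^m).
\]
In both cases $\mu(\W,D)=\mu$ by (\ref{eq:milnor}). By Lemma~\ref{lem:triple} below, the leading term of $\eta(\W)$ is $\frac{\mu+1}{4y}(\dd y-\dd x)$ in the first case and $\frac{k}{2y^{m+1}}(\dd y-\dd x)$ in the second.
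\end{eg}

\noindent The proof of Theorem~\ref{thm:main} rests on two lemmas. We set
\[
X_i=\partial_x+\lambda_i\partial_y,\qquad\kappa_i=X_i\lambda_i,\qquad
\kappa_{ij}=\frac{\kappa_i-\kappa_j}{\lambda_i-\lambda_j},\qquad
\kappa_{ijk}=\frac{\kappa_{ik}-\kappa_{jk}}{\lambda_i-\lambda_j}.
\]
Thus $\kappa_i$ is the value of $y''$ on the leaves of slope $\lambda_i$. Interpolating the $\kappa_i$ by a polynomial in the slope, and expressing the invariants of a web through the coefficients of $F$, are ideas from the work of \textsc{H\'enaut} and \textsc{Ripoll}, \emph{see} \cite{Hen04,Rip05}. Formula (\ref{eq:three}) below is a rearrangement of \cite[Lemma~2.8]{BM24}.

\begin{lem}\label{lem:trace}
Put $V_{123}=(\lambda_1-\lambda_2)(\lambda_1-\lambda_3)(\lambda_2-\lambda_3)$ and $\sigma=\lambda_1+\lambda_2+\lambda_3$. Then
\begin{equation}\label{eq:three}
\eta_{123}=\dd\log V_{123}+\partial_y\sigma\,\dd x-\kappa_{123}\,\omega_3-(\kappa_{13}+\kappa_{23})\dd x.
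\end{equation}
Moreover, with $V=\prod_{i<j}(\lambda_i-\lambda_j)$,
\begin{equation}\label{eq:trace}
\eta(\W)=(d-2)\,\dd\log V+\binom{d-1}{2}\partial_y\Big(\sum_k\lambda_k\Big)\dd x-\sum_{k=1}^{d}\kappa_k\big(e_{2,k}\,\omega_k+(d-2)e_{1,k}\,\dd x\big),
\end{equation}
where $e_{1,k}$ and $e_{2,k}$ are the first two elementary symmetric functions of the $1/(\lambda_k-\lambda_i)$, $i\neq k$.
\end{lem}

\begin{proof}
Since $\dd\omega_k=\partial_y\lambda_k\,\dd x\wedge\omega_k$, relation (\ref{eq:def}) means that $\eta_{ijk}(X_k)=X_k\log(\lambda_i-\lambda_j)+\partial_y\lambda_k$. From $X_3\lambda_i=\kappa_i-(\lambda_i-\lambda_3)\partial_y\lambda_i$ we get
\begin{equation}\label{eq:kij}
\kappa_{i3}=X_3\log(\lambda_i-\lambda_3)+\partial_y\lambda_i\qquad(i=1,2).
\end{equation}
So the right-hand side of (\ref{eq:three}) takes the required value on $X_3$, and it suffices to see that it is symmetric in the three indices. Let $c_0+c_1p+c_2p^2$ be the polynomial with value $\kappa_i$ at $p=\lambda_i$, $i=1,2,3$. Then $\kappa_{ij}=c_1+c_2(\lambda_i+\lambda_j)$ and $\kappa_{123}=c_2$, whence
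\[
\kappa_{123}\,\omega_3+(\kappa_{13}+\kappa_{23})\dd x=c_2\,\dd y+(2c_1+c_2\sigma)\dd x.
\]
This is symmetric, which proves (\ref{eq:three}). By \textsc{Lagrange}'s formula the last form equals
\[
\sum_{k=1}^{3}\kappa_k\left[\frac{\omega_k}{(\lambda_k-\lambda_i)(\lambda_k-\lambda_j)}+\Big(\frac{1}{\lambda_k-\lambda_i}+\frac{1}{\lambda_k-\lambda_j}\Big)\dd x\right],\qquad\{i,j,k\}=\{1,2,3\}.
\]
Summing over all triples of slopes gives (\ref{eq:trace}).
\end{proof}

\begin{lem}\label{lem:triple}
Number three slopes so that $m_{12}\geq m_{13}=m_{23}=:m$. Then
\begin{equation}\label{eq:triple}
\eta_{123}=\frac{2m\,\dd y+(m_{12}-2m)\lambda_3(x,0)\,\dd x}{y}-T\omega_3+o(1/y),
\end{equation}
where
\begin{equation}\label{eq:T}
T:=\frac{1}{\lambda_1-\lambda_3}X_3\log\frac{\lambda_1-\lambda_2}{\lambda_2-\lambda_3}
=\frac{(m_{12}-m)\lambda_3}{y(\lambda_1-\lambda_3)}+O(y^{-m})+\lambda_3\cdot o(y^{-m-1}).
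\end{equation}
\end{lem}

\begin{proof}
If $g$ is the product of $y^s$ and a unit of $R$, then $\partial_x\log g=O(1)$ and $\partial_y\log g=s/y+o(1/y)$. Taking $g=(\lambda_1-\lambda_2)/(\lambda_2-\lambda_3)$ gives the estimate (\ref{eq:T}). For this $g$ we have $1+g=(\lambda_1-\lambda_3)/(\lambda_2-\lambda_3)$, so (\ref{eq:kij}) yields
\[
\kappa_{123}=\frac{X_3\log(1+g)}{\lambda_1-\lambda_2}+\partial_y\log(\lambda_1-\lambda_2)=T+\frac{m_{12}}{y}+o(1/y).
\]
By (\ref{eq:kij}) again, $\kappa_{13}$ and $\kappa_{23}$ are both $m\lambda_3(x,0)/y+o(1/y)$. Finally $\dd\log V_{123}=(m_{12}+2m)\dd y/y+o(1/y)$ and $\partial_y\sigma=o(1/y)$. Substituting in (\ref{eq:three}) we obtain (\ref{eq:triple}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first bound the order of the pole. Consider a triple numbered as in Lemma~\ref{lem:triple}. If $m=0$, the lemma gives $\eta_{123}=O(1/y)$. If $m>0$, the triple lies in some $I_\alpha$, and $\nu_\alpha\geq3$. Let $M=(m_{12}+2m)/3$ be the mean of its three contact orders. We claim that
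\[
\eta_{123}=o(y^{-M-1}).
\]
Indeed, if $m_{12}>m$, then $M>m$ and $\eta_{123}=O(y^{-m-1})$. If $m_{12}=m$, then $M=m$ and the first term on the right of (\ref{eq:T}) vanishes.

For $i\in I_\alpha$, the monodromy orbit of $\lambda_i$ has some length $k\leq\nu_\alpha$, and $\lambda_i-\varphi_\alpha$ is a series in $y^{1/k}$ without constant term. Hence $m_{ij}\geq1/\nu_\alpha$ for all $i\neq j$ in $I_\alpha$. Separating the six ordered pairs of our triple from the others, we find
\[
\delta_\alpha\geq6M+\frac{\nu_\alpha(\nu_\alpha-1)-6}{\nu_\alpha}\geq6M+\nu_\alpha-3.
\]
By (\ref{eq:milnor}) this says that $6M\leq\mu_\alpha+2$, so $M\leq N$. Thus every $\eta_{ijk}$ is $o(y^{-N-1})$. Their sum $\eta(\W)$ is single-valued, so its pole has order at most $N$.

We now identify the polar part by means of (\ref{eq:trace}). The first term there is $\frac{(d-2)\delta}{2}\frac{\dd y}{y}$ up to a holomorphic form, and the second is holomorphic. Differentiating $F(x,y,\lambda_k)=0$ along $X_k$, and expanding $F$ in powers of $p-\lambda_k$, we get at $p=\lambda_k$
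\begin{equation}\label{eq:kappa}
\kappa_k=-\frac{F_x+pF_y}{F_p},\qquad e_{1,k}=\frac{F_{pp}}{2F_p},\qquad e_{2,k}=\frac{F_{ppp}}{6F_p}.
\end{equation}
The last term of (\ref{eq:trace}), with its sign, is therefore
\[
\frac16\sum_{k=1}^{d}\left.\frac{F_x+pF_y}{F_p^2}\Big(\big(3(d-2)F_{pp}-pF_{ppp}\big)\dd x+F_{ppp}\,\dd y\Big)\right|_{p=\lambda_k}.
\]
By (\ref{eq:res}), the coefficient of $y^{-j}$ in this form is $A_j\dd x+B_j\dd y$. It vanishes for $j>N$ by the first part of the proof. Taking the differential, we see that the polar part of $K(\W)$ is
\[
\bigg(\frac{B_1'}{y}+\sum_{j=1}^{N}\frac{jA_j+B_{j+1}'}{y^{j+1}}\bigg)\dd x\wedge\dd y,
\]
and the criterion follows.
\end{proof}

\section{Reduction to subwebs and totally invariant components}

\noindent We keep the notation of \S\ref{subsec:slopes}. The interaction between the subwebs $\W_\alpha$ depends on their singularities only through the integers $\delta_\alpha$.

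\begin{thm}\label{thm:split}
Let $\W$ and $D$ be as in Theorem~\ref{thm:main}, and put $\chi_\alpha=\sum_{\beta\neq\alpha}\nu_\beta\varphi_\beta/(\varphi_\alpha-\varphi_\beta)$. Then the $1$-form
\[
\eta(\W)-\sum_{\alpha=1}^{n}\eta(\W_\alpha)+\frac{1}{2y}\sum_{\alpha=1}^{n}\delta_\alpha\chi_\alpha\,(\dd y-\varphi_\alpha\dd x)
\]
is holomorphic along $D$. In particular, suppose that every $K(\W_\alpha)$ is holomorphic along $D$, as is the case if all $\nu_\alpha\leq2$. Then $K(\W)$ is holomorphic along $D$ if and only if
\[
\sum_{\alpha=1}^{n}\delta_\alpha\varphi_\alpha\chi_\alpha\equiv0\qquad\text{and}\qquad\sum_{\alpha=1}^{n}\delta_\alpha\chi_\alpha'\equiv0.
\]
\end{thm}

\begin{rem}\label{rem:split}
Suppose that $\nu_\alpha=1$ for $\alpha\geq2$. If $\varphi_1\equiv0$, then $\chi_1=\nu_1-d$ is constant, so $K(\W)-K(\W_1)$ is holomorphic along $D$. This is \cite[Theorem~3.1]{Bed26}. If $\nu_1=2$, the condition becomes $\varphi_1\chi_1\equiv0$, which is the barycenter criterion \cite[Theorem~1]{MP13}.
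\end{rem}

\noindent Assume now that $D$ is totally invariant, {\it i.e.} $n=1$ and $\varphi_1\equiv0$. As in \cite{Bed26}, let $\W^{\mathrm{str}}$ be the subweb formed by the slopes which are $O(y)$. We sort the other slopes into classes $J$ according to their leading term $c_J(x)y^{\rho_J}$, where $0<\rho_J<1$, and we set
\[
\eta_J=\sum_{\substack{i,j,k\in J\\ i<j<k}}\eta_{ijk},\qquad
\varepsilon_J=\sum_{\substack{i,j\in J\\ i<j}}(m_{ij}-\rho_J),\qquad
\Lambda(x)=\sum_{J}\varepsilon_J\sum_{\substack{H\neq J\\ \rho_H=\rho_J}}\frac{|H|\,c_H(x)}{c_J(x)-c_H(x)}.
\]
The monodromy permutes the classes, so $\sum_J\eta_J$ is single-valued.

\begin{thm}\label{thm:inv}
If $D$ is totally invariant by $\W$, there is $c\in\Q$ such that
\[
\eta(\W)-\eta(\W^{\mathrm{str}})-\sum_J\eta_J-\big(c-\Lambda(x)\big)\frac{\dd y}{y}
\]
is holomorphic along $D$. In particular, if every class has at most two elements, then $K(\W)-K(\W^{\mathrm{str}})$ is holomorphic along $D$ if and only if $\Lambda$ is constant.
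\end{thm}

\begin{rem}
An irreducible $\nu$-subweb whose slopes have order $\kappa/\nu<1$ has leading terms $\zeta^{j\kappa}c_0(x)y^{\kappa/\nu}$, where $\zeta=\exp(2\mathrm{i}\pi/\nu)$; each occurs $\gcd(\nu,\kappa)$ times. The non-degeneracy condition of \cite{Bed26} asks that each exponent $\kappa/\nu<1$ come either from one such subweb, with $\gcd(\nu,\kappa)\leq2$, or from two, both with $\gcd(\nu,\kappa)=1$. It implies that $|J|\leq2$ for all $J$, and that $c_H/c_J$ is a root of unity whenever $|J|=2$ and $\rho_H=\rho_J$. So $\Lambda$ is constant, and with Remark~\ref{rem:split} we recover \cite[Proposition~3.3 and Theorem~3.6]{Bed26}.

On the other hand, for $F=(p^2-y)((p-y)^2-y)(p^2-xy)$ the web $\W^{\mathrm{str}}$ is empty, all classes have at most two elements, and $\Lambda=-1+2x/(1-x)$. The curvature of this web has a pole along $\{y=0\}$.
\end{rem}

\noindent In both proofs we sort the triples of slopes and discard the terms which are $o(1/y)$, a method used in \cite{MP13} and \cite{BM24}.

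\begin{proof}[Proof of Theorem~\ref{thm:split}]
The form $\eta(\W)-\sum_\alpha\eta(\W_\alpha)$ is single-valued. It is the sum of the $\eta_{ijk}$ over the triples for which $m=0$ in Lemma~\ref{lem:triple}. If also $m_{12}=0$, then $\eta_{123}=o(1/y)$. Otherwise $1,2\in I_\alpha$ and $3\in I_\beta$ with $\beta\neq\alpha$, and up to $o(1/y)$
\[
\eta_{123}=\frac{m_{12}\varphi_\beta}{y}\Big(\dd x-\frac{\dd y-\varphi_\beta\dd x}{\varphi_\alpha-\varphi_\beta}\Big)
=-\frac{m_{12}}{y}\,\frac{\varphi_\beta}{\varphi_\alpha-\varphi_\beta}(\dd y-\varphi_\alpha\dd x).
\]
The sum of the $m_{ij}$ over the unordered pairs of $I_\alpha$ is $\delta_\alpha/2$, which gives the formula. The criterion follows by differentiation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Consider a triple contained neither in $\W^{\mathrm{str}}$ nor in a single class, numbered as in Lemma~\ref{lem:triple}. The smallest order of its three slopes is less than $1$. It equals $m$, because the three leading terms are not all the same. Thus $0<m<1$ and $\lambda_i=\gamma_i(x)y^m+o(y^m)$, with $\gamma_1\neq\gamma_3$. Lemma~\ref{lem:triple} gives
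\[
\eta_{123}=\Big(2m-(m_{12}-m)\frac{\gamma_3}{\gamma_1-\gamma_3}\Big)\frac{\dd y}{y}+o(1/y).
\]
The coefficient in brackets is a rational number unless $m_{12}>m$ and $\gamma_1\gamma_3\not\equiv0$. This exception occurs exactly when $1,2$ lie in one class $J$ and $3$ lies in another class $H$ with $\rho_H=\rho_J$; then $m=\rho_J$, $\gamma_1=c_J$ and $\gamma_3=c_H$. Summing over the triples, we find that the single-valued form $\eta(\W)-\eta(\W^{\mathrm{str}})-\sum_J\eta_J$ equals $(c-\Lambda)\dd y/y+o(1/y)$ with $c\in\Q$. This proves the first assertion. The second follows, since $\eta_J=0$ when $|J|\leq2$.
\end{proof}

\section{Flatness of the dual web of a convex pre-foliation on $\pp$}

\noindent Let $\F$ be a foliation of degree $n\geq1$ on $\pp$, given in an affine chart by $A\dd x+B\dd y$ with $\gcd(A,B)=1$. Its leaves are the solutions of $y'=\phi(x,y)$, where $\phi=-A/B$. The {\sl inflection divisor} $\IF$ has degree $3n$ \cite{Per01} and affine equation
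\[
B^3(\phi_x+\phi\phi_y)=0.
\]
The foliation is {\sl convex} if every component of $\IF$ is an invariant line \cite{MP13}, and {\sl reduced convex} if moreover $\IF$ is reduced.

A {\sl pre-foliation} $\pref=\Cc\boxtimes\F$ of degree $d$ consists of $\F$ and a reduced, possibly empty, curve $\Cc$ of degree $d-n$. It is {\sl convex} if $\F$ is convex and $\Cc$ is invariant by $\F$ \cite{Bed24b}. Its {\sl \textsc{Legendre} transform} $\Leg\pref$ is a $d$-web on the dual plane $\pd$ \cite{MP13}. At the point representing a generic line $\ell$, its directions are those of the lines dual to the $n$ tangency points of $\F$ with $\ell$ and to the $d-n$ points of $\Cc\cap\ell$.

\begin{thm}\label{thm:convex}
Let $\pref=\Cc\boxtimes\F$ be a convex pre-foliation of degree $d\geq3$ on $\pp$. Then the $d$-web $\Leg\pref$ is flat. In particular, the dual web of every convex foliation of degree at least $3$ is flat.
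\end{thm}

\begin{eg}
For $n\geq2$, the foliation $\F$ defined by $y^n\dd x+x^n(x\dd y-y\dd x)$ has inflection divisor $x^{n+1}y^{2n-1}=0$. It is convex, but neither reduced convex nor homogeneous. The curves $x^n+(n-1)(1-cx)y^{n-1}=0$, $c\in\C$, are invariant. Hence $\Leg(\Cc\boxtimes\F)$ is flat for every finite union $\Cc$ of these curves and of the coordinate axes.
\end{eg}

\noindent We will not analyze the singularities of $\F$. Instead we read the polar part of the fundamental form on generic lines of $\pd$, using the following lemma.

\begin{lem}\label{lem:lines}
Let $\xi$ be a rational $1$-form on a projective plane. If the restriction of $\xi$ to a generic line has only simple poles with rational residues, then $\xi$ is closed.
\end{lem}

\begin{proof}
Near a generic point of a component $\{y=0\}$ of the polar set, write $\xi=y^{-k}(a(x)\dd x+b(x)\dd y)+O(y^{1-k})$ with $k\geq1$ and $(a,b)\not\equiv0$. On the line through $(x,0)$ with direction $s\partial_x+\partial_y$, the coefficient of $y^{-k}\dd y$ is $a(x)s+b(x)$. Hence $k=1$, and $a(x)s+b(x)\in\Q$ for all $(x,s)$ in a nonempty open set. So $a\equiv0$ and $b$ is constant, and $\dd\xi$ is holomorphic along $\{y=0\}$. Thus $\dd\xi$ is a holomorphic $2$-form on the projective plane, and it vanishes.
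\end{proof}

\noindent Let $P\in\pp$ be a generic point, and let $\check P\subset\pd$ be the pencil of lines through $P$. In particular $P$ is a regular point of $\F$, $P\notin\Cc\cup\IF$ and $\check P\not\subset\Delta(\Leg\pref)$. Choose affine coordinates in which $P=[0:1:0]$ and the line at infinity is the tangent line of $\F$ at $P$. Then $\check P$ is the pencil $\{x=\mathrm{const}\}$.

Recall that $A=\tilde A-yH$ and $B=\tilde B+xH$, where $\tilde A,\tilde B$ have degree at most $n$ and $H$ is homogeneous of degree $n$. If $c$ is the coefficient of $y^n$ in $\tilde B$, the tangent line of $\F$ at $P$ is $H(0,1)x+cz=0$. So $H(0,1)=0$ and $c\neq0$. It follows that $\deg_yA\leq n$ and $B=c\prod_{k=1}^{n}(y-y_k(x))$. The points $(x,y_k)$ are the tangency points of $\F$ with the lines of the pencil, so the $y_k$ are distinct. Therefore
\begin{equation}\label{eq:phi}
\phi=\phi_\infty(x)+\sum_{k=1}^{n}\frac{r_k(x)}{y-y_k(x)},\qquad r_k\not\equiv0.
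\end{equation}
Since $\F$ is convex, we also have
\begin{equation}\label{eq:convex}
\phi_x+\phi\phi_y=\mathrm{const}\cdot\frac{\prod_j(y-l_j(x))^{m_j}}{\prod_k(y-y_k(x))^3},
\end{equation}
where the $y=l_j(x)$ are the invariant lines and the $m_j$ are their multiplicities in $\IF$.

All these functions of $x$ are algebraic, and we regard them as holomorphic functions on a small generic disc. We write $g\sim h$ if $g-h$ is a $\Q$-linear combination of logarithmic derivatives of algebraic functions. By an {\sl invariant branch} we mean a local branch $y=l(x)$ of the curve $\Cc\cup\IF$. It satisfies $A+l'B=0$, so $l\neq y_k$ because $\gcd(A,B)=1$, and $l'=\phi(x,l)$. We denote by $m(l)\geq0$ its multiplicity in $\IF$. For invariant branches $l,\tilde l$ we set
\begin{gather*}
s_k=\sum_{i\neq k}\frac{1}{y_k-y_i},\qquad q_k=\sum_{i\neq k}\frac{1}{(y_k-y_i)^2},\qquad E=\frac12\sum_kr_k(s_k^2-q_k),\\
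S(l)=\sum_k\frac{r_ks_k}{y_k-l},\qquad U(l,\tilde l)=\sum_k\frac{r_k}{(y_k-l)(y_k-\tilde l)},\qquad b(l)=U(l,l)=-\phi_y(x,l).
\end{gather*}

\begin{lem}\label{lem:identities}
For distinct invariant branches $l$ and $\tilde l$ we have
\[
U(l,\tilde l)\sim0,\qquad S(l)\sim\frac{m(l)-1}{2}\,b(l),\qquad E\sim\frac16\sum_jm_j(m_j-1)\,b(l_j).
\]
\end{lem}

\begin{proof}
By (\ref{eq:phi}), $l'-\tilde l'=\phi(x,l)-\phi(x,\tilde l)=-(l-\tilde l)U(l,\tilde l)$. This is the first relation.

For the other two, we compare both sides of (\ref{eq:convex}) near $y=y_k$. Put
\[
z=y-y_k,\qquad h_k=\phi_\infty+\sum_{i\neq k}\frac{r_i}{y_k-y_i},\qquad a_k=\sum_j\frac{m_j}{y_k-l_j}.
\]
From $\phi=r_k/z+h_k+O(z)$ we get
\[
\phi_x+\phi\phi_y=-\frac{r_k^2}{z^3}\Big(1+\frac{h_k-y_k'}{r_k}\,z-\frac{r_k'}{r_k^2}\,z^2+O(z^3)\Big).
\]
By (\ref{eq:convex}), the expression in brackets equals
\[
\prod_j\Big(1+\frac{z}{y_k-l_j}\Big)^{m_j}\prod_{i\neq k}\Big(1+\frac{z}{y_k-y_i}\Big)^{-3}.
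\]
The coefficients of $z$ and $z^2$ give
\begin{align}
h_k-y_k'&=r_k(a_k-3s_k),\label{eq:I}\\
-2\,\frac{r_k'}{r_k}&=r_k\Big((a_k-3s_k)^2-\sum_j\frac{m_j}{(y_k-l_j)^2}+3q_k\Big).\label{eq:II}
\end{align}

\noindent\textbf{\textit{i.}} Since $l'=\phi(x,l)$, formula (\ref{eq:phi}) gives
\[
\frac{h_k-l'}{y_k-l}=\frac{r_k}{(y_k-l)^2}-\sum_{i\neq k}\frac{r_i}{(y_i-y_k)(y_i-l)},
\qquad\text{hence}\qquad
\sum_k\frac{h_k-l'}{y_k-l}=b(l)-S(l).
\]
Divide (\ref{eq:I}) by $y_k-l$ and sum over $k$. As $(y_k'-l')/(y_k-l)\sim0$, we obtain
\[
b(l)-S(l)\sim\sum_jm_jU(l,l_j)-3S(l)\sim m(l)b(l)-3S(l),
\]
which is the second relation. Put $\Theta=\sum_jm_j(m_j-1)b(l_j)$ and $Q=\sum_kr_kq_k$. We now know that
\begin{equation}\label{eq:sums}
\sum_kr_ka_ks_k\sim\frac{\Theta}{2},\qquad\sum_kr_ka_k^2-\sum_jm_jb(l_j)\sim\Theta,\qquad\sum_kr_ks_k^2=2E+Q.
\end{equation}

\noindent\textbf{\textit{ii.}} We have $\sum_ky_k's_k=\sum_{i<k}(y_k'-y_i')/(y_k-y_i)\sim0$. Since $\sum_ks_k=0$, we also have
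\[
\sum_kh_ks_k=\sum_ir_i\sum_{k\neq i}\sum_{t\neq k}\frac{1}{(y_k-y_i)(y_k-y_t)}=Q-E.
\]
Indeed, the terms with $t=i$ add up to $Q$. The others add up to $-E$, because
\[
\frac{1}{(y_k-y_i)(y_k-y_t)}+\frac{1}{(y_t-y_i)(y_t-y_k)}=-\frac{1}{(y_i-y_k)(y_i-y_t)}.
\]
Multiplying (\ref{eq:I}) by $s_k$, summing over $k$ and using (\ref{eq:sums}), we get $Q-E\sim\Theta/2-3(2E+Q)$, that is,
\[
5E+4Q\sim\frac{\Theta}{2}.
\]

\noindent\textbf{\textit{iii.}} Summing (\ref{eq:II}) over $k$ and using (\ref{eq:sums}), we get $0\sim\Theta-3\Theta+9(2E+Q)+3Q$, that is,
\[
6E+4Q\sim\frac{2\Theta}{3}.
\]
Subtracting the relation of step \textbf{\textit{ii}} gives $E\sim\Theta/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
\textbf{\textit{i.}} We first attach to each irreducible component $\Gamma$ of $\Cc\cup\IF$ a closed form on $\pd$, the \textsc{Abel} trace of the \textsc{Bott} connection of $\F$ along $\Gamma$. Fix a rational $1$-form $\omega_\Gamma$ defining $\F$ and having neither a zero nor a pole along $\Gamma$. In any coordinates chosen as above, $\omega_\Gamma=g\,(\dd y-\phi\,\dd x)$, where the rational function $g$ is finite and nonzero at the generic point of $\Gamma$. Then
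\[
\dd\omega_\Gamma=\beta\wedge\omega_\Gamma,\qquad\beta=\phi_y\,\dd x+\frac{\dd g}{g}.
\]
The first equation determines $\beta$ up to a multiple of $\omega_\Gamma$. As $\Gamma$ is invariant, the restriction $\beta_\Gamma$ of $\beta$ to $\Gamma$ does not depend on $P$ or on the coordinates.

For a generic line $\ell$, let $z_i(\ell)$ be the points of $\Gamma\cap\ell$, and put $\theta_\Gamma=\sum_iz_i^*\beta_\Gamma$. This is a rational $1$-form on $\pd$. It is closed, being locally a sum of pull-backs of a $1$-form on a curve. For generic $P$, its restriction to $\check P$ satisfies
\begin{equation}\label{eq:theta}
\frac{\theta_\Gamma|_{\check P}}{\dd x}\sim-\sum_{l\subset\Gamma}b(l),
\end{equation}
the sum being over the branches $y=l(x)$ of $\Gamma$.
\smallskip

\noindent\textbf{\textit{ii.}} We next restrict the fundamental form to $\check P$. Use the affine chart $(u,v)$ of $\pd$ corresponding to the line $\{x=v-uy\}$. Then $\check P=\{u=0\}$, and $v=x$ on $\check P$. The line dual to the point $(x,y)$ has slope $\dd v/\dd u=y$. If $\Cc=\{f=0\}$, the web $\Leg\pref$ is thus given by
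\[
f(v-uy,y)\cdot(B-uA)(v-uy,y)=0,\qquad y=\frac{\dd v}{\dd u}.
\]
Along $\check P$ its slopes are the branches $l$ of $\Cc$ and the $y_k$. Apply the first formula of (\ref{eq:kappa}) to each of the two factors. Since $\partial_u+y\partial_v$ annihilates $v-uy$, we find $\kappa=0$ for the slopes $l$, and $\kappa=(A/B_y)(x,y_k)=-r_k$ for the slope $y_k$.

Let $\eta$ be the fundamental form of $\Leg\pref$ in this chart. On $\check P$ only the $\dd v$ component of (\ref{eq:trace}) remains, so $\eta|_{\check P}=(d-2)\,\dd\log V+\sum_kr_ke_{2,k}\,\dd x$. Here $e_{2,k}$ is the second elementary symmetric function of the $1/(y_k-y_i)$, $i\neq k$, together with the $1/(y_k-l)$, $l\subset\Cc$. Expanding it and applying Lemma~\ref{lem:identities}, we obtain
\begin{equation}\label{eq:eta-line}
\frac{\eta|_{\check P}}{\dd x}\sim E+\sum_{l\subset\Cc}S(l)+\frac12\sum_{\substack{l,\tilde l\subset\Cc\\ l\neq\tilde l}}U(l,\tilde l)\sim\sum_\Gamma c_\Gamma\sum_{l\subset\Gamma}b(l).
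\end{equation}
If $m_\Gamma\geq0$ denotes the multiplicity of $\Gamma$ in $\IF$, the coefficients are
\[
c_\Gamma=\frac{m_\Gamma(m_\Gamma-1)}{6}+\frac{m_\Gamma-1}{2}\quad\text{if }\Gamma\subset\Cc,\qquad
c_\Gamma=\frac{m_\Gamma(m_\Gamma-1)}{6}\quad\text{otherwise}.
\]
They are rational and do not depend on $P$.
\smallskip

\noindent\textbf{\textit{iii.}} Let $\eta_0$ be the fundamental form of $\Leg\pref$ in a fixed affine chart of $\pd$, and set
\[
\xi=\eta_0+\sum_\Gamma c_\Gamma\theta_\Gamma.
\]
This rational form does not depend on $P$. By \S\ref{subsec:curv}, $\eta_0-\eta$ is the logarithmic differential of a rational function. Hence (\ref{eq:theta}) and (\ref{eq:eta-line}) show that, for generic $P$, the rational form $\xi|_{\check P}$ is a $\Q$-linear combination of logarithmic differentials of algebraic functions. On a finite ramified covering of $\check P$ where these functions are meromorphic, it has only simple poles with rational residues. The same then holds on $\check P$. By Lemma~\ref{lem:lines}, $\xi$ is closed. Since the $\theta_\Gamma$ are closed, we conclude that $K(\Leg\pref)=\dd\eta_0=\dd\xi=0$.
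\end{proof}

\end{document}
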